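# An elementary proof of Goldstern's theorem on monotone families of null sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern proved that a decreasing coanalytic family of measure one sets, indexed by $\omega^\omega$, has an intersection of measure one. We prove a quantitative form of this theorem in two short steps, using only continuity of measure and a diagonal subsequence. We assume no theorem on forcing, absoluteness, selection or capacities, and not even the measurability of analytic sets. Separately, we give a short proof from scratch of Goldstern's application to uniform distribution, with an explicit rate.

## 1. Introduction

Let $\mathcal N=\omega^\omega$ carry the product topology and the pointwise order. Let $C$ be a Polish space with a complete probability measure $\mu$ for which all Borel sets are measurable. For $A\subseteq\mathcal N\times C$, write $A_x=\{t:(x,t)\in A\}$.

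**Goldstern's theorem** [5, Lemma 6]. *Let $W\subseteq\mathcal N\times C$ be coanalytic, for example Borel. Suppose that $\mu(W_x)=1$ for every $x$, and that $x\le x'$ implies $W_x\supseteq W_{x'}$. Then $\mu(\bigcap_xW_x)=1$.*

### Previous proofs

Goldstern gave two proofs. Both use Lusin's theorem that analytic sets are measurable.

* The first also uses random forcing, its $\omega^\omega$-bounding property, and Shoenfield's absoluteness theorem.
* The second also uses von Neumann's selection theorem, followed by an exhaustion argument that bounds the selector and a relativization to sets of positive measure. It is the simplest published proof I know.

Goto [6, 7] extended the theorem to other pointclasses and ideals, using forcing, covering games and measure uniformization. His exposition of the original theorem [6, Theorem 2.1] follows the forcing proof.

One can also deduce the theorem from a consequence of Choquet's capacitability theorem [10, Theorem 29.27]: if a closed subset of a product of Polish spaces has a projection of measure greater than $c$, then so does one of its compact subsets. That deduction is short because the cited result does the work.

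### What is new

Section 2 proves the full theorem without any of these results. The proof constructs a single index $b$ whose section accounts for nearly all the outer measure of the exceptional set.

The device of bounding one coordinate at a time is classical. It comes from the standard proofs of measurability and capacitability of analytic sets (see [2] and [10, §30]), and I claim no novelty for it. The point here is to bound the index $x$ together with the witness for analyticity. The resulting bound is itself the required index, so no selector or capacity has to be constructed. The complete proof is then essentially as short as the classical proof of Lusin's theorem, which is only one of the inputs to each of Goldstern's proofs.

Section 3 derives Goldstern's equivalent version for divergent sequences [5, Main Lemma 5].

Section 4 is independent of the rest. It proves his application to uniform distribution [5, Theorem 2] with an explicit rate. It uses neither his theorem nor the Flajolet–Kirschenhofer–Tichy–Grill theorem [4, 8], both of which the original proof needs.

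## 2. Proof of Goldstern's theorem

We use a standard definition: $A\subseteq\mathcal N\times C$ is *analytic* if there is a closed set $F\subseteq\mathcal N\times\mathcal N\times C$ such that
$$
t\in A_x\iff (x,z,t)\in F\ \text{ for some }z\in\mathcal N. \tag{1}
$$
If $A$ is given as the image of $\mathcal N$ under a continuous map $f$, as in [5], take $F=\{(x,z,t):f(z)=(x,t)\}$. A set is *coanalytic* if its complement is analytic.

For any $S\subseteq C$, let $\mu^*(S)$ be the least measure of a Borel superset of $S$. Recall that
$$
S_0\subseteq S_1\subseteq\cdots\quad\Longrightarrow\quad
\mu^*\Bigl(\bigcup_mS_m\Bigr)=\sup_m\mu^*(S_m). \tag{2}
$$
Indeed, choose Borel sets $B_m\supseteq S_m$ with $\mu(B_m)=\mu^*(S_m)$. The sets $\bigcap_{l\ge m}B_l$ increase, contain $S_m$, and have measure $\mu^*(S_m)$. Their union gives "$\le$", and "$\ge$" is clear.

**Theorem 1.** *Let $A\subseteq\mathcal N\times C$ be analytic, with $A_x\subseteq A_{x'}$ whenever $x\le x'$. If $\mu^*(\bigcup_xA_x)>c$, then some section $A_b$ contains a closed set of measure at least $c$.*

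*Proof.* Take $F$ as in (1), and let $\pi(x,z,t)=t$.

**Step 1: choose $b$.** Put $F_0=F$, so that $\mu^*(\pi F_0)>c$. Given $F_n$ with $\mu^*(\pi F_n)>c$, put
$$
F_{n+1}=\{(x,z,t)\in F_n:\ x(n)\le b(n),\ z(n)\le b(n)\},
$$
where $b(n)$ is so large that $\mu^*(\pi F_{n+1})>c$. This is possible by (2), since these projections increase to $\pi F_n$ as $b(n)$ grows. The closures $\overline{\pi F_n}$ decrease and have measure greater than $c$. Hence the closed set $K=\bigcap_n\overline{\pi F_n}$ has measure at least $c$.

**Step 2: show $K\subseteq A_b$.** Let $t\in K$, and choose $(x_n,z_n,t_n)\in F_n$ with $t_n\to t$. For all $n>i$ we have $x_n(i),z_n(i)\le b(i)$. So, along a diagonal subsequence, each coordinate of $x_n$ and $z_n$ is eventually constant. This subsequence of triples converges to a point $(x,z,t)$ with $x\le b$. Since $F$ is closed, the point lies in $F$. Thus $t\in A_x\subseteq A_b$. ∎

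**Proof of Goldstern's theorem.** Let $A$ be the complement of $W$. Its sections are null, so none contains a closed set of positive measure. By Theorem 1, $\mu^*(\bigcup_xA_x)=0$. Since $\mu$ is complete, $\bigcap_xW_x$ is measurable and has measure one. ∎

**Remark.** Any self-contained proof must do about as much work as a proof of Lusin's theorem, because Goldstern's theorem quickly implies it. Let $E=f[\mathcal N]\subseteq C$ with $f$ continuous, and let $S$ be a $\sigma$-compact subset of $E$ of largest possible measure. The sets
$$
A_x=f[\{z:z\le x\}]\setminus S
$$
form an increasing analytic family. Each is null by the choice of $S$, since $\{z:z\le x\}$ is compact. Their union $E\setminus S$ is therefore null, and so $E$ is measurable.

## 3. The version for divergent sequences

Let $\mathcal D=\{y\in\mathcal N:y(n)\to\infty\}$. The following reduction is Goldstern's, adjusted so that the change of index is continuous and defined everywhere.

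**Corollary 2** [5, Main Lemma 5]. *Let $U\subseteq\mathcal D\times C$ be coanalytic. Suppose that $\mu(U_y)=1$ for every $y\in\mathcal D$, and that $y\le y'$ implies $U_y\subseteq U_{y'}$. Then $\mu(\bigcap_yU_y)=1$.*

*Proof.* For $x\in\mathcal N$ put
$$
x^*(n)=\min\{m:m+x(m)\ge n\}.
$$
This value depends only on $x(0),\dots,x(n)$, and it exceeds $M$ once $n>\max_{m\le M}(m+x(m))$. So $x\mapsto x^*$ is a continuous map from $\mathcal N$ to $\mathcal D$. It reverses order, and hence the family $W_x=U_{x^*}$ satisfies the hypotheses of Goldstern's theorem.

Given $y\in\mathcal D$, let $x(m)=\max(\{0\}\cup\{n:y(n)\le m\})$. Then $x(y(n))\ge n$ for all $n$, so $x^*\le y$ and $W_x\subseteq U_y$. Thus $\bigcap_yU_y$ contains the measure one set $\bigcap_xW_x$. ∎

## 4. A direct proof of the application

Now let $\mu$ be the fair coin measure on $\{0,1\}^\omega$. For a binary sequence $t$ and a binary word $w$ of length $k$, put
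$$
N_w(t,n)=\#\{i<n:(t(i),\dots,t(i+k-1))=w\},
$$
$$
D_k(t,n)=\max_{w\in\{0,1\}^k}\left|\frac{2^kN_w(t,n)}{n}-1\right|,
\qquad
\delta_{k,n}=\sqrt{\frac{2^k\ln n}{n}}.
$$
For $s\in\mathcal N$, the sequence $t$ is *$s$-uniformly distributed* if $D_{s(n)}(t,n)\to0$. Call $s$ *admissible* if
$$
\log_2n-\log_2\log_2n-s(n)\to\infty,
$$
or equivalently if $\delta_{s(n),n}\to0$.

Flajolet, Kirschenhofer and Tichy [4] and Grill [8] showed that almost every $t$ is $s$-uniformly distributed exactly when $s$ is admissible. Goldstern deduced that a single null set of exceptions serves for all admissible $s$. The following estimate gives this directly.

**Theorem 3.** *For almost every $t$ there is an $n_0$ such that*
$$
D_k(t,n)\le10\,\delta_{k,n}
\qquad\text{whenever } n\ge n_0 \text{ and } \delta_{k,n}\le\tfrac14.
$$
*In particular, almost every $t$ is $s$-uniformly distributed for all admissible $s$ simultaneously.*

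The proof combines Li's team of gamblers [11] with the exponential estimate behind the Azuma–Hoeffding inequality [1, 9]. Martingales were used to study frequencies of blocks of growing length by Csiszár and Shields [3].

*Proof.* Fix $n\ge2$, a length $k$ with $\delta:=\delta_{k,n}\le\frac14$, and a word $w=w_0\cdots w_{k-1}$. Write $D=D_k(t,n)$ and $\xi_j=(-1)^{t(j)}$.

**The count as a sum of fair bets.** For $0\le i<n$ and $0\le r\le k$, let $Y_{i,r}=2^r$ if $t(i+l)=w_l$ for all $l<r$, and let $Y_{i,r}=0$ otherwise. Then $Y_{i,0}=1$, and for $r<k$,
$$
Y_{i,r+1}-Y_{i,r}=(-1)^{w_r}Y_{i,r}\,\xi_{i+r}.
$$
Summing over $0\le i<n$ and $0\le r<k$ gives the finite sum
$$
S:=2^kN_w(t,n)-n=\sum_ja_j\xi_j,
\qquad
a_j=\sum_{\substack{i<n,\ r<k\\ i+r=j}}(-1)^{w_r}Y_{i,r}.
$$
The coefficient $a_j$ depends only on $t(0),\dots,t(j-1)$.

**The size of the bets.** The nonzero terms of $a_j$ are, up to sign, distinct powers of two. So $|a_j|$ is at most twice the largest of these powers, and $a_j^2$ is at most four times the sum of their squares.

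Next, $\sum_{i<n}Y_{i,r}$ is the average of $2^kN_v(t,n)$ over the $2^{k-r}$ words $v$ of length $k$ that begin with $w_0\cdots w_{r-1}$. It is therefore at most $n(1+D)$. Since $Y_{i,r}^2=2^rY_{i,r}$, we obtain
$$
V:=\sum_ja_j^2\le4\sum_{r<k}2^r\sum_{i<n}Y_{i,r}\le4\cdot2^kn(1+D). \tag{3}
$$

**Concentration.** Let $\lambda=2^{-k}\delta$. Given $t(0),\dots,t(j-1)$, the conditional mean of $\exp(\pm\lambda a_j\xi_j-\lambda^2a_j^2/2)$ is $\cosh(\lambda a_j)e^{-\lambda^2a_j^2/2}\le1$. Successive conditioning gives
$$
\mathbb E\exp(\pm\lambda S-\lambda^2V/2)\le1.
$$
By Markov's inequality, outside a set of measure at most $2n^{-3}$ we have
$$
|S|\le\frac{\lambda V}{2}+\frac{3\ln n}{\lambda}. \tag{4}
$$

**Conclusion.** The condition $\delta_{k,n}\le\frac14$ forces $2^k\le n$, so for each $n$ there are fewer than $2n$ words to consider. Since $\sum_n4n^{-2}<\infty$, the Borel–Cantelli lemma shows that almost surely, for all large $n$, inequality (4) holds for all of these words.

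For such $n$ and each permitted $k$, choose $w$ attaining the maximum in the definition of $D$. Dividing (4) by $n$ and using (3) gives
$$
D\le2\delta(1+D)+3\delta\le5\delta+\tfrac12D.
$$
Hence $D\le10\delta$. ∎
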